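\documentclass{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Roman{bigthm}}

\newdefinition{defn}[thm]{Definition}
\newdefinition{rem}[thm]{Remark}
\newdefinition{exmp}[thm]{Example}

\newproof{pf}{Proof}
\newproof{potA}{Proof of Theorem \ref{thm: zeros}}
\newproof{potB}{Proof of Theorem \ref{thm: maxima}}
\newproof{potC}{Proof of Theorem \ref{thm: one direction}}

\newcommand{\ideal}[1]{{\langle{#1}\rangle}}
\newcommand{\vv}[1]{{\mathbf{{#1}}}}
\newcommand{\norm}[1]{{\|\vv{{#1}}\|}}
\newcommand{\Xset}{{\mathcal{X}}}
\newcommand{\ZEROset}{{\mathcal{Z}}}

\begin{document}

\begin{frontmatter}
\title{Syzygy gap fractals. \\ An elementary proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

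\begin{abstract}
Let $\Bbbk$ be a field of characteristic $p>0$. Given $n$ linear forms $\ell_i$ and a triple $C=(F,G,H)$ of forms in $\Bbbk[x,y]$, the syzygy gap fractal $\delta_C$ records the syzygy gaps of the triples $(F^q,G^q,H^q\ell_1^{a_1}\cdots\ell_n^{a_n})$, where $q=p^e$. Monsky conjectured that $\delta_C$ is at most $(n-2)/q$ at any local maximum with exact denominator $q>1$. Teixeira proved this by means of Hilbert--Kunz multiplicities of plane curves and the theory of vector bundles.

We prove the bound by differentiating a syzygy of least degree once. The argument is the same for all primes and all $C$, and the only result it quotes is the Hilbert Syzygy Theorem. We also give short proofs of Teixeira's two structural theorems on the zeros and local maxima of $\delta_C$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $A$ be the polynomial ring $\Bbbk[x,y]$ over a field $\Bbbk$ of characteristic $p>0$. By a \emph{form} we mean a nonzero homogeneous element of $A$. When three forms $F$, $G$, $H$ have no common factor, their syzygies make up a graded free module of rank two, and the difference $\delta(F,G,H)\ge 0$ between the degrees of its generators is called their \emph{syzygy gap}. The notion goes back to Han \cite{han}, and it is used to compute Hilbert--Kunz functions and $F$-thresholds \cite{HT,mason,sg1}.

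Choose pairwise prime linear forms $\ell_1,\ldots,\ell_n$. Following Teixeira \cite{sg1}, we call a triple of forms $C=(F,G,H)$ a \emph{cell} if no nonconstant polynomial divides all of $F$, $G$, and $H\ell_1\cdots\ell_n$. Put $\mathscr{I}=[0,1]\cap\mathbb{Z}[1/p]$. The \emph{syzygy gap fractal} of a cell $C$ is the function $\delta_C:\mathscr{I}^n\to\mathbb{Q}$ given by
\[
\delta_C\left(\frac{\vv{a}}{q}\right)=\frac{1}{q}\cdot\delta(F^q,G^q,H^q\ell_1^{a_1}\cdots\ell_n^{a_n})\qquad (q=p^e,\ 0\le a_i\le q).
\]
We write $d(\vv{t},\vv{u})=\sum_i|t_i-u_i|$, and let $\Xset_q=\mathscr{I}^n\cap q^{-1}\mathbb{Z}^n$. Two points of $\Xset_q$ are \emph{adjacent} if their distance is $1/q$. The points of $\Xset_1$ are the \emph{corners}.

Three theorems about these functions are proved in \cite{sg1}. The first two describe their shape.

\begin{bigthm}\label{thm: zeros}
Let $\ZEROset\subseteq\mathscr{I}^n$ be the zero set of $\delta_C$.
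\begin{itemize}
\item If $\ZEROset=\emptyset$, there is a corner $\vv{v}$ such that $\delta_C(\vv{t})=\delta_C(\vv{v})+d(\vv{t},\vv{v})$ throughout $\mathscr{I}^n$.
\item If $\ZEROset\ne\emptyset$, then $\delta_C(\vv{t})=\min_{\vv{z}\in\ZEROset}d(\vv{t},\vv{z})$ throughout $\mathscr{I}^n$.
\end{itemize}
\end{bigthm}

\begin{bigthm}\label{thm: maxima}
Let $\vv{u}\in\Xset_q$, and assume that $\delta_C$ is larger at $\vv{u}$ than at every adjacent point of $\Xset_q$. Then $\delta_C(\vv{t})=\delta_C(\vv{u})-d(\vv{t},\vv{u})$ whenever $\vv{t}\in\mathscr{I}^n$ and $d(\vv{t},\vv{u})\le\delta_C(\vv{u})$.
\end{bigthm}

The third, which settled a conjecture of Monsky, is the main result of \cite{sg1} and the main subject of this paper.

\begin{bigthm}\label{thm: bound}
Let $q>1$, and let $\vv{a}/q\in\Xset_q$ be a point with $p\nmid a_i$ for at least one $i$. If this point is a local maximum of $\delta_C$, then
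\[
\delta_C\left(\frac{\vv{a}}{q}\right)\le\frac{n-2}{q}.
\]
\end{bigthm}

Using Mason's theorem, Monsky \cite[Theorem 8]{mason} obtained this inequality with $n$ replaced by the number of distinct zeros of $FGH\ell_1\cdots\ell_n$ on the projective line. That gives Theorem \ref{thm: bound} for $C=(x,y,1)$. The only proof of the general case known to us is Teixeira's. It expresses the Hilbert--Kunz multiplicities of auxiliary plane curves through a continuous extension of $\delta_C$, and constrains them by results of Brenner \cite{brenner} and Trivedi \cite{trivedi} and the Hurwitz formula. Theorem \ref{thm: maxima} and a calculus of reflections and magnifications turn these constraints into congruences, and a case analysis on the corners finishes the argument. The prime $2$ and certain ``special'' cells are treated separately.

Our proof needs none of these steps. Since $q$th powers have derivative zero, differentiating a syzygy $(\alpha,\beta,\gamma)$ of least degree produces another syzygy, of degree higher by $n-2$. If the gap exceeds $n-2$, the second syzygy is a multiple of the first. Reading this modulo $\ell_i$, we find that $\ell_i$ divides either $\gamma$ or both $\alpha$ and $\beta$. In either case $\delta_C$ can be increased by moving the $i$th coordinate.

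Differentiating a relation is an old device, and it is how Mason's theorem is usually proved. The closest precedent for our argument is Abe's proof \cite[Section 2]{abe} that, in characteristic zero, the exponents of a balanced multiarrangement of $n>2$ lines differ by at most $n-2$. Abe also works at a local maximum, and applies to the generator of lower degree a partial derivative that kills one of the linear forms. He observes that his bound fails in characteristic $p$, where his argument shows instead that a violation at a peak forces $p$ to divide the degree of that generator. The number $n-2$ also bounds the gaps in the splitting type of a semistable logarithmic connection on $\mathbb{P}^1$ with $n$ poles \cite[Theorem 3.2.1]{GS}, and connections are the standard means of bounding the instability of a Frobenius pull-back \cite{SB}. Our contribution is the observation that the device applies directly to the syzygies that define $\delta_C$, where the zeros of $FGH$ cost nothing and one exponent prime to $p$ is enough to conclude. Section \ref{zeros} has a precedent as well: Abe and Numata \cite[Section 3]{AN} prove an analogue of Theorem \ref{thm: maxima} for multiarrangements, and the multipliers we call $P_\vv{b}$ appear in their work.

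The plan is as follows. Section \ref{gaps} contains two elementary lemmas valid in any characteristic. In Section \ref{fractals} we bring in the Frobenius map and see what a local maximum says about a syzygy of least degree. Theorems \ref{thm: zeros} and \ref{thm: maxima} are deduced from a single proposition in Section \ref{zeros}. Theorem \ref{thm: bound} is proved in Section \ref{bounds}, and its proof is independent of Section \ref{zeros}.

The letters $q$ and $q'$ always stand for powers of $p$. We write $[q]=\{0,1,\ldots,q\}$, $\ell^\vv{a}=\prod_i\ell_i^{a_i}$, and $\norm{a}=\sum_i a_i$. The standard basis vectors of $\mathbb{Z}^n$ are $\vv{e}_1,\ldots,\vv{e}_n$.

\section{Syzygy gaps}\label{gaps}

In this section the characteristic plays no role. Let $F$, $G$, $H$ be forms with no common factor. A \emph{syzygy of degree $k$} is a triple $(\alpha,\beta,\gamma)\in A^3$ such that $\alpha F$, $\beta G$, and $\gamma H$ lie in $A_k$ and add up to zero. A nonzero syzygy of least degree will be called \emph{minimal}.

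\begin{lem}\label{basic}
Let $s$ be a minimal syzygy of $(F,G,H)$, let $m$ be its degree, and let $\delta=\delta(F,G,H)$. Then
\begin{enumerate}
\item $\delta=\deg FGH-2m$;
\item every syzygy of degree less than $m+\delta$ lies in $As$.
\end{enumerate}
\end{lem}

\begin{pf}
The Hilbert Syzygy Theorem provides a homogeneous basis of the module of syzygies. Its two members have degrees $m$ and $m+\delta$, and this gives 2. It follows also that the Hilbert series of $A/\ideal{F,G,H}$ is
\[
\frac{1-t^{\deg F}-t^{\deg G}-t^{\deg H}+t^{m}+t^{m+\delta}}{(1-t)^2}.
\]
This series is a polynomial, because the three forms have no common factor. Hence the derivative of the numerator vanishes at $t=1$, which is 1.
\qed
\end{pf}

\begin{lem}\label{increase}
Let $(\alpha,\beta,\gamma)$ be a minimal syzygy of $(F,G,H)$, and let $\lambda$ be a linear form that does not divide both $F$ and $G$.
\begin{enumerate}
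\item If $\lambda$ divides $\gamma$, then $\delta(F,G,H\lambda)>\delta(F,G,H)$.
\item If $\lambda$ divides $\alpha$, $\beta$, and $H$, then $\delta(F,G,H/\lambda)>\delta(F,G,H)$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $m$ be the degree of $(\alpha,\beta,\gamma)$. In the first case $(\alpha,\beta,\gamma/\lambda)$ is a syzygy of $(F,G,H\lambda)$ of degree $m$. In the second, $(\alpha/\lambda,\beta/\lambda,\gamma)$ is a syzygy of $(F,G,H/\lambda)$ of degree $m-1$. In both cases Lemma \ref{basic}(1) shows that the new gap is at least $\deg FGH-2m+1$.
\qed
\end{pf}

\section{Syzygy gap fractals}\label{fractals}

From now on we use the assumption that $\Bbbk$ has characteristic $p$. The following standard fact is the reason why $\delta_C$ is well defined.

\begin{lem}\label{frobenius}
Let $F$, $G$, $H$ be forms with no common factor. Raising the entries of a minimal syzygy of $(F,G,H)$ to the $p$th power gives a minimal syzygy of $(F^p,G^p,H^p)$. Consequently $\delta(F^p,G^p,H^p)=p\cdot\delta(F,G,H)$.
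\end{lem}

\begin{pf}
The ring $A$ is free over its subring $\Bbbk^p[x^p,y^p]$ of $p$th powers. Expanding a syzygy of $(F^p,G^p,H^p)$ in a basis, we see that it is an $A$-linear combination of $p$th powers of syzygies of $(F,G,H)$. So the $p$th powers of the two homogeneous generators for $(F,G,H)$ generate the syzygies of $(F^p,G^p,H^p)$, and the least degree is multiplied by $p$. Now apply Lemma \ref{basic}(1).
\qed
\end{pf}

For the rest of the paper $C=(F,G,H)$ is a cell. We need only a weak form of the local maximum condition.

\begin{defn}
Let $\vv{a}\in[q]^n$, with $0<a_i<q$. We say that $\delta_C$ \emph{peaks at $\vv{a}/q$ in direction $i$} if, for some $q'\ge q$ and for both signs,
\begin{equation}\label{peak}
\delta_C\left(\frac{\vv{a}}{q}\pm\frac{\vv{e}_i}{q'}\right)\le\delta_C\left(\frac{\vv{a}}{q}\right).
\end{equation}
\end{defn}

\begin{lem}\label{at a peak}
Suppose $\delta_C$ peaks at $\vv{a}/q$ in direction $i$, and let $(\alpha,\beta,\gamma)$ be a minimal syzygy of $(F^q,G^q,H^q\ell^\vv{a})$. Then $\ell_i$ does not divide $\gamma$, and it does not divide both $\alpha$ and $\beta$. Moreover, $\delta_C(\vv{a}/q)>0$.
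\end{lem}

\begin{pf}
By Lemma \ref{frobenius} we may multiply $q$ and $\vv{a}$ by $q'/q$ and raise $\alpha$, $\beta$, $\gamma$ to that power, without affecting the conclusions. So we may assume that \eqref{peak} holds with $q'=q$. The first two assertions then follow from Lemma \ref{increase}, with $\lambda=\ell_i$. By Lemma \ref{basic}(1) the gaps at $\vv{a}$ and at $\vv{a}+\vv{e}_i$ have opposite parities. Hence $\delta_C(\vv{a}/q)>\delta_C((\vv{a}+\vv{e}_i)/q)\ge0$.
\qed
\end{pf}

\section{Zeros and local maxima}\label{zeros}

We obtain Theorems \ref{thm: zeros} and \ref{thm: maxima} by following the multiples of one syzygy as the exponents vary. A reader interested only in Theorem \ref{thm: bound} may go on to Section \ref{bounds}.

\begin{defn}
Let $\sigma=(\alpha,\beta,\gamma)$ be a homogeneous syzygy of $(F^q,G^q,H^q)$ that is \emph{primitive}, meaning that $\gcd(\alpha,\beta,\gamma)=1$. Let $c_i$ be the largest element of $[q]$ such that $\ell_i^{c_i}$ divides $\gamma$, and put
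\[
\vv{u}=\frac{\vv{c}}{q}\in\Xset_q,\qquad r=\deg FGH+\frac{\norm{c}-2\deg\sigma}{q}.
\]
We call $(\vv{u},r)$ a \emph{cone of level $q$}. It \emph{covers} the points $\vv{t}\in\mathscr{I}^n$ with $d(\vv{t},\vv{u})\le r$.
\end{defn}

\begin{prop}\label{cones}
For every cone $(\vv{u},r)$ and every $\vv{t}\in\mathscr{I}^n$,
\begin{equation}\label{cone inequality}
\delta_C(\vv{t})\ge r-d(\vv{t},\vv{u}),
\end{equation}
with equality if the cone covers $\vv{t}$. Every point of $\Xset_q$ is covered by a cone of level $q$.
\end{prop}

\begin{pf}
Replacing $q$ with $pq$ and $\sigma$ with its $p$th power changes neither $\vv{u}$ nor $r$, so we may assume that $\vv{t}=\vv{b}/q$ with $\vv{b}\in[q]^n$. Multiplying third entries by $\ell^\vv{b}$ identifies the syzygies of $(F^q,G^q,H^q\ell^\vv{b})$, degrees included, with the module $S_\vv{b}$ of those syzygies of $(F^q,G^q,H^q)$ whose third entry is divisible by $\ell^\vv{b}$. As $\sigma$ is primitive, the elements of $S_\vv{b}$ proportional to $\sigma$ over $\Bbbk(x,y)$ are exactly the polynomial multiples of $P_\vv{b}\sigma$, where
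\[
P_\vv{b}=\prod_{i=1}^n\ell_i^{\max(b_i-c_i,\,0)}.
\]

Let $s$ be a minimal element of $S_\vv{b}$. Put $\delta=q\cdot\delta_C(\vv{t})$ and $k=\deg(P_\vv{b}\sigma)-\deg s\ge0$. Since $b_i-2\max(b_i-c_i,0)=c_i-|b_i-c_i|$, Lemma \ref{basic}(1) gives
\[
\delta-2k=q\deg FGH+\norm{b}-2\deg(P_\vv{b}\sigma)=q\bigl(r-d(\vv{t},\vv{u})\bigr).
\]
This proves \eqref{cone inequality}, with equality exactly when $k=0$. Suppose that the cone covers $\vv{t}$ and that $k>0$. Then $k<2k\le\delta$, so $P_\vv{b}\sigma\in As$ by Lemma \ref{basic}(2). Thus $s$ is proportional to $\sigma$, and is therefore a multiple of $P_\vv{b}\sigma$. This contradicts $k>0$.

Finally, given $\vv{t}=\vv{b}/q$, take for $\sigma$ a minimal element $s$ of $S_\vv{b}$ divided by the greatest common divisor of its entries. Then $s$ is a multiple of $P_\vv{b}\sigma$, so $k=0$ and $r-d(\vv{t},\vv{u})=\delta_C(\vv{t})\ge0$.
\qed
\end{pf}

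\begin{potA}
Suppose first that some cone $(\vv{u},r)$ of level $1$ has $r>n$. It covers all of $\mathscr{I}^n$, so $\delta_C(\vv{t})=r-n+d(\vv{t},\vv{v})$, where $\vv{v}$ is the corner opposite to $\vv{u}$. Thus $\ZEROset=\emptyset$ and the first formula holds.

Suppose now that $r\le n$ for all cones of level $1$. We shall show that $\ZEROset\ne\emptyset$ and that the second formula holds. Let $\vv{t}\in\mathscr{I}^n$, and let $(\vv{u},r)$ be a cone that covers it. By \eqref{cone inequality}, any zero $\vv{z}$ has $d(\vv{z},\vv{u})\ge r$, whence $d(\vv{t},\vv{z})\ge r-d(\vv{t},\vv{u})=\delta_C(\vv{t})$. It remains to find a zero within distance $\delta_C(\vv{t})$ of $\vv{t}$.

Choose a corner $\vv{v}$ such that each $t_i$ lies between $u_i$ and $v_i$, and travel from $\vv{t}$ to $\vv{v}$ one coordinate at a time. The distance from $\vv{u}$ grows at unit rate. If $d(\vv{u},\vv{v})\ge r$, then after traveling a distance $\delta_C(\vv{t})\in\mathbb{Z}[1/p]$ we are at a point of $\mathscr{I}^n$ at distance $r$ from $\vv{u}$, and this is the desired zero. That settles the case where $\vv{t}$ is a corner, since then we may take the cone of level $1$ and $\vv{v}$ opposite to $\vv{u}$. If instead $d(\vv{u},\vv{v})<r$, then $\delta_C(\vv{v})=\delta_C(\vv{t})-d(\vv{t},\vv{v})$, so the zero just found for the corner $\vv{v}$ serves for $\vv{t}$ too.
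\qed
\end{potA}

\begin{potB}
Let $(\vv{w},r)$ be a cone of level $q$ that covers $\vv{u}$. If $\vv{w}\ne\vv{u}$, some point of $\Xset_q$ adjacent to $\vv{u}$ is closer to $\vv{w}$, and $\delta_C$ is larger there than at $\vv{u}$. So $\vv{w}=\vv{u}$ and $r=\delta_C(\vv{u})$, and Proposition \ref{cones} gives the formula.
\qed
\end{potB}

\section{The upper bound}\label{bounds}

If $q>1$ and $p\nmid a_i$, then $0<a_i<q$, and a local maximum at $\vv{a}/q$ gives \eqref{peak} for all large $q'$. (A local maximum of the restriction of $\delta_C$ to $\Xset_q$ gives it for $q'=q$.) So Theorem \ref{thm: bound} is contained in the next statement. So is its one-variable version, which is derived in \cite[Section 6]{sg1} as a corollary.

\begin{thm}\label{thm: one direction}
Let $q>1$, and let $\vv{a}\in[q]^n$ with $p\nmid a_i$. If $\delta_C$ peaks at $\vv{a}/q$ in direction $i$, then $\delta_C(\vv{a}/q)\le(n-2)/q$.
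\end{thm}

\begin{potC}
After renumbering the linear forms and changing variables, we may assume that $i=1$, that $\ell_1=x$, and, if $n\ge2$, that $\ell_2=y$. Write $\partial=\partial/\partial x$, and put
\[
L=\prod_{j\ne2}\ell_j,\qquad M=\sum_{j\ne2}a_j\,(\partial\ell_j)\,\frac{L}{\ell_j}.
\]
Since $\partial y=0$, we have $L\,\partial(\ell^\vv{a})=M\ell^\vv{a}$. Note that $x$ divides $L$. It does not divide $M$, because $M\equiv a_1L/x\pmod{x}$ and $p\nmid a_1$.

Let $(\alpha,\beta,\gamma)$ be a minimal syzygy of $(F^q,G^q,H^q\ell^\vv{a})$, of degree $m$, and let $\delta=q\cdot\delta_C(\vv{a}/q)$ be the gap of this triple. We apply $L\partial$ to the relation
\[
\alpha F^q+\beta G^q+\gamma H^q\ell^\vv{a}=0.
\]
As $q>1$, the derivation $\partial$ kills $F^q$, $G^q$, and $H^q$, and we obtain
\[
(L\,\partial\alpha)\,F^q+(L\,\partial\beta)\,G^q+(L\,\partial\gamma+M\gamma)\,H^q\ell^\vv{a}=0.
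\]
This is a syzygy of the same triple, possibly zero, of degree
\[
m+\deg L-1=m+\max(n-2,0).
\]

Suppose that $\delta>n-2$. We also have $\delta>0$, by Lemma \ref{at a peak}, so the new syzygy has degree less than $m+\delta$. By Lemma \ref{basic}(2) there is a $P\in A$ with
\[
L\,\partial\alpha=P\alpha,\qquad L\,\partial\beta=P\beta,\qquad L\,\partial\gamma+M\gamma=P\gamma.
\]
By Lemma \ref{at a peak}, $x$ does not divide both $\alpha$ and $\beta$, so the first two equations show that $x$ divides $P$. The third then shows that $x$ divides $M\gamma$, and hence $\gamma$. This contradicts Lemma \ref{at a peak}.
\qed
\end{potC}

\begin{rem}
The inequalities $a_j\le q$ served only to keep our points in $\mathscr{I}^n$. The proof therefore applies as it stands to the extension of $\delta_C$ to arbitrary nonnegative exponents that is used in \cite{HT}.
\end{rem}

\begin{exmp}
If $\Bbbk$ is perfect, the bound is attained for every $n\ge3$, every $q>1$, and every choice of the $\ell_j$. Let $(x_j,y_j)\ne(0,0)$ be a zero of $\ell_j$. By interpolation there are forms $F$ and $G$ of degree $n-1$ with $F(x_j,y_j)^q=y_j$ and $G(x_j,y_j)^q=-x_j$ for all $j$. No $\ell_j$ divides both, so $C=(F,G,1)$ is a cell. Each $\ell_j$ divides $W=xF^q+yG^q$, and does so only once, since the partial derivatives of $W$ are $F^q$ and $G^q$. The primitive syzygy $(x,y,-W)$ of $(F^q,G^q,1)$ has degree $q(n-1)+1$, so its cone has $\vv{u}=(1,\ldots,1)/q$ and $r=(n-2)/q$. By Proposition \ref{cones}, $\delta_C$ has a local maximum at $\vv{u}$, with value $(n-2)/q$.
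\end{exmp}

\begin{thebibliography}{10}

\bibitem{abe}
T.~Abe, Exponents of 2-multiarrangements and freeness of 3-arrangements, arXiv:1005.5276.

\bibitem{AN}
T.~Abe, Y.~Numata, Exponents of 2-multiarrangements and multiplicity lattices, J. Algebraic Combin. 35 (2012) 1--17; arXiv:0706.0009.

\bibitem{brenner}
H.~Brenner, The rationality of the Hilbert--Kunz multiplicity in graded dimension two, Math. Ann. 334 (2006) 91--110.

\bibitem{GS}
C.~Gantz, B.~Steer, Gauge fixing for logarithmic connections over curves and the Riemann--Hilbert problem, arXiv:alg-geom/9504016.

\bibitem{han}
C.~Han, The Hilbert--Kunz function of a diagonal hypersurface, Ph.D. thesis, Brandeis University, 1991.

\bibitem{HT}
D.~J.~Hern\'andez, P.~Teixeira, $F$-threshold functions: syzygy gap fractals and the two-variable homogeneous case, J. Symbolic Comput. 80 (2017) 451--483; arXiv:1404.5871.

\bibitem{mason}
P.~Monsky, Mason's theorem and syzygy gaps, J. Algebra 303 (2006) 373--381.

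\bibitem{SB}
N.~I.~Shepherd-Barron, Semi-stability and reduction mod $p$, Topology 37 (1998) 659--664.

\bibitem{sg1}
P.~Teixeira, Syzygy gap fractals---I. Some structural results and an upper bound, J. Algebra 350 (2012) 132--162; arXiv:1008.0583.

\bibitem{trivedi}
V.~Trivedi, Semistability and Hilbert--Kunz multiplicities for curves, J. Algebra 284 (2005) 627--644.

\end{thebibliography}

\end{document}
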